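\documentclass{amsart}
\usepackage{amssymb}
\usepackage{cleveref}
\title{Topological Hecke eigenforms and the $e$-invariant.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\Ext}{Ext}
\newcommand{\elll}{\mathit{ell}}
\newcommand{\Ell}{\mathit{Ell}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\begin{abstract}
We give a short proof of L. Candelori and A. Salch's classification of the eigenforms of A. Baker's Hecke operators on the holomorphic elliptic homology of a $2$-cell complex whose attaching map has Adams-Novikov filtration $1$. Rationally, every such eigenform is a classical eigenform times a stable homotopy class. The $q$-expansion of the $e$-invariant of the attaching map then tells us which of these products are integral. The proof needs no calculation of the topological Hecke action, no obstruction theory, no multiplicity one theorem and no Galois representations, and it works for every nonempty set of Hecke primes.
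\end{abstract}
\maketitle

\tableofcontents

\section{Introduction.}

A classical Hecke eigenform remembers its weight. On modular forms of level $1$ and weight $k$, the operator $T_\ell^2-T_{\ell^2}$ is multiplication by $\ell^{k-1}$, so the eigenvalues of $T_\ell$ and $T_{\ell^2}$, for a single prime $\ell$, determine $k$. This familiar observation has been used by M. R. Murty \cite{murty} and A. Ghitza \cite{ghitza} to tell eigenforms apart.

In topology, modular forms of different weights occur together in a single group. The coefficient ring of holomorphic elliptic homology $\elll_*$ is the ring of level $1$ modular forms over $\ZZ[\frac16]$, and when $X$ has only even-dimensional cells, an element of $\elll_{2k}(X)$ can be written as a list of modular forms, one for each cell. Baker \cite{baker} lifted the Hecke operators $T_m$ to stable operations $\tilde T_m$ on elliptic homology. Their common eigenvectors, the \emph{topological Hecke eigenforms}, were introduced and studied by Candelori and Salch \cite{cs}.

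The main theorem of that paper, \cite[Theorem 5.4]{cs}, concerns the cofiber $X$ of the element $p^jv_1^n\alpha_1\in\pi_{2(p-1)n-1}(S^0)$. When this element is nonzero, its order is $d=p^{1+\nu_p(n)-j}$, where $\nu_p$ is the $p$-adic valuation. Write a class in $\elll_{2k}(X)$ as a pair of modular forms, with the bottom cell first. The theorem says that the eigenforms over $X$ are the pairs
\[ (f,0)\qquad\text{and}\qquad \left(-gE_{p-1}^n/d,\ g\right), \]
where $f$ and $g$ are classical eigenforms, $g$ is divisible by $d$, and $E_{p-1}$ is the normalized Eisenstein series of weight $p-1$. The proof in \cite{cs}, which is the only one we know of, calculates $\tilde T_\ell$ on $X$ from Baker's construction. It then identifies an obstruction class in the Hochschild cohomology of the Hecke algebra, and finds the order of that class using the Galois representations of eigenforms and the Chebotarev density theorem. A topological multiplicity one theorem is used along the way.

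In this paper we find the rational eigenforms first, and only afterward ask which of them are integral. The argument is arranged as follows.
\begin{itemize}
\item \Cref{review} states the established results that we use.
\item In \cref{rational} we treat an arbitrary $X$ rationally. Naturality alone forces $\tilde T_m(fs)=(T_mf)s$ for every modular form $f$ and every stable homotopy class $s$ of $X$. The operator $\tilde T_\ell^2-\tilde T_{\ell^2}$ therefore separates the weights, and an eigenform can involve only one of them (Proposition \ref{rational prop}).
\item In \cref{two cells} we let $X$ be the $2$-cell complex above. Its rational homotopy has a basis $x,s$, and its elliptic homology has a basis $x,\,s+\epsilon x$, where $\epsilon$ is a rational modular form representing the $e$-invariant of the attaching map. So the pair $(f,g)$ is the class $(f+\epsilon g)x+gs$, and in an eigenform one of these two terms must vanish. Because the Hasse invariant has $q$-expansion $1$, the $q$-expansion of $\epsilon$ is $1/d$ plus an integral series (Lemma \ref{e lemma}). Hence $\epsilon g$ is integral exactly when $d$ divides $g$. This proves the classification, Theorem \ref{main thm}. Corollary \ref{general cor} extends it to every attaching map in a positive odd stem.
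\item \Cref{appendix} is not used in the proof of Theorem \ref{main thm}. It shows that, for a cofinite set of primes, the classification is unchanged if one asks only for eigenvectors of the operators of prime index. It also recovers the multiplicity one theorem of \cite{cs}.
\end{itemize}

The tools are all old, and our contribution is to see that they suffice. The rational splitting of a homology theory is standard, and it is used in the setting of topological cusp forms in \cite{cs2}. The $e$-invariant, and the method of detecting an attaching map by diagonalizing operations rationally, are due to J. F. Adams \cite{adams}. The elliptic version of the Adams-Novikov $1$-line was studied by Baker \cite{baker2} and, by means of $q$-expansions, by G. Laures \cite{laures}; we claim no novelty for Lemma \ref{e lemma}. The combination $f+\epsilon g$ already appears, as an algebraic substitution, at the end of the proof in \cite{cs}.

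All modular forms in this paper have level $1$. Spaces are pointed and are identified with their suspension spectra, so homology is reduced and $\pi_*$ means stable homotopy.

\section{Review of modular forms, elliptic homology, and the alpha family.}
\label{review}

Fix a nonempty set $P$ of primes.\footnote{In \cite[Theorem 5.4]{cs}, $P$ is assumed to be cofinite.} A \emph{$P$-number} is a positive integer all of whose prime factors lie in $P$. Write $\OO_{\Qbar}$ for the ring of algebraic integers, and put
\[ R=\ZZ[\tfrac16][P^{-1}],\qquad \OO=\OO_{\Qbar}\otimes_{\ZZ}R. \]

\subsection{Modular forms.}
For a subring $A$ of $\CC$, let $M_k(A)$ be the module of holomorphic modular forms of weight $k$ whose $q$-expansions lie in $A[[q]]$. We identify a form with its $q$-expansion. We have $M_k(A)=M_k(\ZZ)\otimes A$, which is zero unless $k$ is an even nonnegative integer. The Hecke operator $T_m$ preserves $M_k(\ZZ[\frac1m])$, and for each prime $\ell$,
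\begin{equation}\label{hecke rel}
T_\ell^2-T_{\ell^2}=\ell^{k-1}\quad\text{on } M_k(\CC).
\end{equation}
See \cite[Chapter VII]{serre}. By a \emph{classical eigenform} we mean a nonzero form which is an eigenvector of $T_m$ for every $P$-number $m$. For $p\geq5$, the von Staudt-Clausen theorem gives $E_{p-1}\in 1+p\ZZ_{(p)}[[q]]$.

\subsection{Elliptic homology and Baker's operators.}
The ring spectrum $\elll=\mathit{tmf}[\frac16]$ has $\pi_{2k}(\elll)=M_k(\ZZ[\frac16])$ and no homotopy in odd degrees. It is complex oriented, and its formal group is that of the universal Weierstrass cubic. We write $\elll_P$ for $\elll[P^{-1}]$, and $\Ell$ for the weakly holomorphic theory $\elll[\Delta^{-1}]$.

For each $P$-number $m$, Baker's operator $\tilde T_m$ has the following property, and it is the only property that we use:
\begin{quote}
$\tilde T_m$ is an additive, degree-preserving, stable natural transformation, and on the coefficient groups it is $T_m$.
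\end{quote}
Baker \cite[Theorem 7]{baker} constructs these operators on $\Ell[P^{-1}]$. As in \cite{cs}, we let them act on $\elll_P$-homology, and we extend them $\OO$-linearly. For $2$-cell complexes, Baker's theorem alone provides this action; see Remark \ref{operator remark}.

For a prime $p\geq5$, the complex orientation gives a map of ring spectra $\theta\colon BP\to MU_{(p)}\to\elll_{(p)}$. Modulo $p$, the form $\theta(v_1)$ is the coefficient of $t^p$ in the $p$-series of the formal group law, that is, the Hasse invariant. The Hasse invariant has $q$-expansion $1$ \cite[\S12.4]{km}, so $\theta(v_1)\in1+p\ZZ_{(p)}[[q]]$. If $u\equiv1$ modulo $p^r$ with $r\geq 1$, then $u^p\equiv1$ modulo $p^{r+1}$. Therefore, for all $n\geq1$,
\begin{equation}\label{hasse}
\theta(v_1)^n\ \text{ and }\ E_{p-1}^n\quad\text{both lie in}\quad 1+p^{1+\nu_p(n)}\ZZ_{(p)}[[q]].
\end{equation}

\subsection{The Adams-Novikov $1$-line.}
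Let $p$ be an odd prime and let $w\geq1$. The group $\Ext^{1,2w}_{BP_*BP}(BP_*,BP_*)$ is zero unless $w=(p-1)n$ for some integer $n$. In that case it is cyclic of order $p^{1+\nu_p(n)}$, generated by the class of the cobar cocycle
\begin{equation}\label{cocycle}
c_n=\frac{\eta_R(v_1^n)-\eta_L(v_1^n)}{p^{1+\nu_p(n)}},
\end{equation}
and this class detects an element of $\pi_{2w-1}(S^0)$ of the same order \cite[Theorems 5.2.6 and 5.3.7]{ravenel}. Following \cite{cs}, we call that element $v_1^n\alpha_1$.\footnote{Its more usual name is $\alpha_{n/(1+\nu_p(n))}$. Substituting $\eta_R(v_1)=v_1+pt_1$ into \eqref{cocycle} gives the cocycle which defines $v_1^n\alpha_1$ in \cite[\S5.1]{cs}. We index the stems as in that definition and in \cite[Theorem 5.4]{cs}. For $n=0$ the stem is $\pi_{-1}(S^0)=0$, and the cofiber is covered by Corollary \ref{wedge cor}.}

The class of any $\alpha\in\pi_{2w-1}(S^0)$ on the $1$-line is read off from its cofiber $X$ as follows \cite[Theorem 2.3.4]{ravenel}. Let $x\in BP_0(X)$ be the bottom cell, and let $y\in BP_{2w}(X)$ project to $1$ on the top cell. Write $\psi$ for the $BP_*BP$-coaction, and put $\partial z=1\otimes z-\psi(z)$. Then
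\begin{equation}\label{detection}
\partial y=c\otimes x,\quad\text{where the cocycle $c$ represents the class of $\alpha$.}
\end{equation}
Conventions differ here by a sign, and we orient the top cell so that \eqref{detection} holds as written.

\section{Rational Hecke eigenforms over topological spaces.}
\label{rational}

The following is \cite[Definition 4.3]{cs}.

\begin{definition}\label{def eigenform}
Let $k\in\frac12\ZZ$. A \emph{topological Hecke eigenform} of weight $k$ over $X$ is a nonzero element of $\elll_{2k}(X)\otimes\OO$ which is an eigenvector of $\tilde T_m$ for every $P$-number $m$.
\end{definition}

Given a stable map $s\colon S^t\to X$ and a modular form $f\in\elll_*(S^0)$, we write $fs$ for $s_*(f)\in\elll_{*+t}(X)$. We extend this notation bilinearly.

\begin{prop}\label{rational prop}
Let $\{s_a\}$ be a homogeneous basis of $\pi_*(X)\otimes\QQ$. Each $z\in\elll_{2k}(X)\otimes\Qbar$ is uniquely a finite sum $\sum_a f_as_a$ with $f_a\in M_{k-|s_a|/2}(\Qbar)$, and
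\begin{equation}\label{diagonal}
\tilde T_m z=\sum_a(T_mf_a)s_a.
\end{equation}
A nonzero $z$ is an eigenvector of every $\tilde T_m$ if and only if the nonzero $f_a$ all have the same weight and are classical eigenforms with the same eigenvalues.
\end{prop}
\begin{proof}
The map $\elll_*(S^0)\otimes\pi_*(X)\otimes\Qbar\to\elll_*(X)\otimes\Qbar$ is a map of homology theories. It is an isomorphism for $X=S^0$, because the positive stable stems are finite, and so it is an isomorphism for all $X$. This gives the expansion of $z$. Since $\tilde T_m$ is stable and natural, it commutes with each $s_*$, and this gives \eqref{diagonal}.

By \eqref{diagonal}, we have $\tilde T_mz=\lambda_mz$ if and only if $T_mf_a=\lambda_mf_a$ for every $a$. Suppose that this holds for all $P$-numbers $m$, and choose $\ell\in P$. By \eqref{hecke rel}, the weight $i$ of any nonzero $f_a$ satisfies $\ell^{i-1}=\lambda_\ell^2-\lambda_{\ell^2}$, so $i$ does not depend on $a$.
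\end{proof}

The eigenvalues in Proposition \ref{rational prop} are classical Hecke eigenvalues, so they lie in $\OO_{\Qbar}[P^{-1}]$. Consequently, whenever $\elll_*(X)\otimes\OO$ is torsion-free, the topological Hecke eigenforms are exactly the rational eigenvectors which lie in $\elll_*(X)\otimes\OO$. For a wedge of spheres we can take the $s_a$ to be the inclusions of the summands, which form a basis of $\elll_*(X)$ over $\elll_*(S^0)$. This gives the description in \cite[Proposition 4.6]{cs}:

\begin{corollary}\label{wedge cor}
Let $X$ be a finite wedge of spheres, and let $V(\lambda)\subseteq\elll_*(S^0)\otimes\OO$ be the classical eigenspace of a system of eigenvalues $\lambda$. Then the $\lambda$-eigenspace of $\elll_*(X)\otimes\OO$ is $V(\lambda)\otimes\tilde H_*(X;\ZZ)$. If it is nonzero, then $V(\lambda)$ is concentrated in one weight. \qed
\end{corollary}

\section{Hecke eigenforms over $2$-cell complexes.}
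\label{two cells}

\subsection{The $e$-invariant of the attaching map.}
Let $w\geq1$, let $\alpha\in\pi_{2w-1}(S^0)$ have order $N$, and let $X=S^0\cup_\alpha e^{2w}$. Write $x\in\pi_0(X)$ for the bottom cell. Since $N\alpha=0$, there is a map $S^{2w}\to X$ of degree $N$ on the top cell. Dividing it by $N$, we get the unique class $s\in\pi_{2w}(X)\otimes\QQ$ of degree $1$ on the top cell. The classes $x$ and $s$ are a basis of $\pi_*(X)\otimes\QQ$.

Let $L$ be one of the ring spectra $BP$, $\elll_{(p)}$, $\elll_P$. Its homotopy is torsion-free and lies in even degrees, so the sequence
\[ 0\to L_*\to L_*(X)\to L_{*-2w}\to0 \]
is exact. By a \emph{lift} we mean a class $y\in L_{2w}(X)$ which projects to $1$. For any lift $y$, the classes $x$ and $y$ are a basis of $L_*(X)$ over $L_*$, and the other lifts are the classes $y+hx$ with $h\in L_{2w}$. The integral class $Ny-Ns$ projects to zero, so
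\begin{equation}\label{def epsilon}
y=s+\epsilon x\qquad\text{for a unique }\epsilon\in\tfrac1N L_{2w}.
\end{equation}
The class of $\epsilon$ modulo $L_{2w}$ does not depend on $y$; it is the \emph{$e$-invariant} of $\alpha$ in $L$. A map of ring spectra carries lifts to lifts and preserves $x$ and $s$, so it preserves $e$-invariants.

\begin{lemma}\label{e lemma}
Let $p\geq5$ and $w=(p-1)n$. Suppose that the class of $\alpha$ on the $p$-local $1$-line is $a[c_n]$, with $a\in\ZZ$. Then, for every lift in $\elll_{(p)}$-homology,
\[ \epsilon\in\frac{a}{p^{1+\nu_p(n)}}+\ZZ_{(p)}[[q]]. \]
\end{lemma}
\begin{proof}
Choose a lift $y=s+\epsilon'x$ in $BP$-homology. The classes $x$ and $s$ come from homotopy, so $\partial x=\partial s=0$, and hence $\partial y=(\eta_R\epsilon'-\eta_L\epsilon')\otimes x$. By \eqref{detection}, the cocycle $\eta_R\epsilon'-\eta_L\epsilon'$ is cohomologous to $ac_n$. By \eqref{cocycle}, this means that there is some $b\in BP_{2w}$ such that $\eta_R-\eta_L$ annihilates
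\[ \epsilon'-\frac{av_1^n}{p^{1+\nu_p(n)}}-b. \]
Rationally, $BP_*BP$ is $BP_*\otimes BP_*$, and $\eta_L$ and $\eta_R$ are the inclusions of the two factors. So $\eta_R-\eta_L$ is injective in positive degrees, and the displayed element is zero. Now apply $\theta$ and use \eqref{hasse}.
\end{proof}

\subsection{Calculation of the eigenforms.}
From now on, lifts are taken in $\elll_P$-homology, so that $\epsilon\in M_w(\QQ)$. A lift $y$ determines a splitting
\begin{equation}\label{splitting}
M_k(\OO)\oplus M_{k-w}(\OO)\stackrel{\cong}{\longrightarrow}\elll_{2k}(X)\otimes\OO,\qquad (f,g)\mapsto fx+gy.
\end{equation}
The elliptic homology of $X$ vanishes in odd degrees, so only integer weights $k$ occur.

\begin{theorem}\label{main thm}
Let $P$ be a nonempty set of primes, let $p$ be an odd prime, and let $n\geq1$ and $j\geq0$ be integers. Put $w=(p-1)n$, and let $X$ be the cofiber of $\alpha=p^jv_1^n\alpha_1$. If $j>\nu_p(n)$, then $X\simeq S^0\vee S^{2w}$, and its eigenforms are given by Corollary \ref{wedge cor}. Suppose that $j\leq\nu_p(n)$, and put $d=p^{1+\nu_p(n)-j}$.
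\begin{enumerate}
\item The rule $y\mapsto F=d\epsilon$ is a bijection from the lifts to the forms $F\in M_w(R)$ with $F\in 1+dR[[q]]$. If $p\geq5$ and $E_{p-1}$ is defined over $R$, then $F=E_{p-1}^n$ is one such form.
\item In the splitting \eqref{splitting} corresponding to $F$, the topological Hecke eigenforms of weight $k$ over $X$ are exactly the following.
\begin{description}
\item[Zero on the top cell] the pairs $(f,0)$, where $f\in M_k(\OO)$ is a classical eigenform.
\item[Nonzero on the top cell] the pairs $\left(-p^{j-1-\nu_p(n)}gF,\ g\right)$, where $g$ is a classical eigenform which is divisible by $p^{1+\nu_p(n)-j}$ in $M_{k-w}(\OO)$.
\end{description}
These have the same eigenvalues as $f$ and $g$, respectively.
\end{enumerate}
\end{theorem}
\begin{proof}
If $j>\nu_p(n)$, then $\alpha=0$, so assume that $j\leq\nu_p(n)$. We claim that, for every lift,
\begin{equation}\label{key}
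\epsilon\in\tfrac1d+R[[q]].
\end{equation}
The order of $\alpha$ is a power of $p$, so by \eqref{def epsilon} the coefficients of $\epsilon-\frac1d$ lie in $R[\frac1p]$. If $p$ is invertible in $R$, this is the claim. Otherwise $p\geq5$ and $R\subseteq\ZZ_{(p)}$. Lemma \ref{e lemma}, with $a=p^j$, then shows that the coefficients also lie in $\ZZ_{(p)}$, and $R[\frac1p]\cap\ZZ_{(p)}=R$.

(1) By \eqref{key}, the form $F=d\epsilon$ lies in $1+dR[[q]]$. The weight $w$ forms in $1+dR[[q]]$ are then the forms $F+dh$ with $h\in M_w(R)$, and $F+dh$ corresponds to the lift $y+hx$. The statement about $E_{p-1}^n$ follows from \eqref{hasse}.

(2) The module \eqref{splitting} is torsion-free, and rationally
\[ fx+gy=(f+\epsilon g)x+gs. \]
The two coefficients have different weights. By Proposition \ref{rational prop}, the pair $(f,g)$ is therefore an eigenform if and only if one of $f+\epsilon g$ and $g$ is zero and the other is a classical eigenform, whose eigenvalues it then shares. The case $g=0$ gives the first family. In the other case $g\in M_{k-w}(\OO)$ is a classical eigenform and $f=-\epsilon g=-gF/d$, and the only remaining condition is that this $f$ have coefficients in $\OO$. By \eqref{key}, we have $\epsilon g\equiv g/d$ modulo $\OO[[q]]$, so the condition holds if and only if $d$ divides $g$.
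\end{proof}

\begin{remark}
Taking $F=E_{p-1}^n$ gives the statement of \cite[Theorem 5.4]{cs}. That statement presupposes that $E_{p-1}$ is defined over $R$. This holds, for instance, when $R=\ZZ_{(p)}$ with $p\geq5$, but not when $p=13$ and $691\notin P$. For any $p\geq5$ one can take $F=cE_{p-1}^n$, where $c\equiv1$ modulo $d$ is an integer clearing the denominators of $E_{p-1}^n$. If $p=3$ or $p\in P$, then $d$ is a unit in $R$, the divisibility condition is vacuous, and one can take $F=0$.
\end{remark}

\begin{remark}\label{operator remark}
Although we did not need it, the Hecke action itself can be read off from \eqref{diagonal}:
\begin{equation}\label{action}
\tilde T_m(f,g)=\bigl(T_mf+T_m(\epsilon g)-\epsilon\,T_mg,\ T_mg\bigr).
\end{equation}
This is the formula underlying \cite[Theorem 5.1]{cs}. The same derivation applies to $\Ell_*(X)\otimes\OO$, which also has basis $x,y$. The right-hand side of \eqref{action} is holomorphic when $f$ and $g$ are. So Baker's original operators on $\Ell_*(X)\otimes\OO$ preserve the submodule $\elll_*(X)\otimes\OO$ and satisfy \eqref{diagonal} there. Thus Theorem \ref{main thm} does not depend on having operators on the spectrum $\elll_P$ itself. For the same reason, it applies to the operators of J. M. Davies \cite{davies}, once his $m$th operator is divided by $m$.
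\end{remark}

\begin{example}
Let $p=5$, $n=1$, $j=0$ and $F=E_4$, with $2\in P$ and $5\notin P$. The operator $T_2$ has eigenvalue $-24$ on $\Delta$ and eigenvalue $216$ on $\Delta E_4$. By \eqref{action},
\[ \tilde T_2(\Delta E_4,0)=(216\Delta E_4,0),\qquad \tilde T_2(0,\Delta)=(48\Delta E_4,-24\Delta). \]
So $(-\Delta E_4,5\Delta)$ is an eigenvector with eigenvalue $-24$, while no integral pair $(f,\Delta)$ is an eigenvector.
\end{example}

The attaching map need not be $p$-primary. By stability, the next result also covers a bottom cell of any dimension, after a shift of weights. In particular it covers every attaching map of Adams-Novikov filtration $1$.

\begin{corollary}\label{general cor}
Let $X$ be the cofiber of any $\alpha\in\pi_{2w-1}(S^0)$, with $w\geq1$. Let $d$ be the product, over the primes $p$ not invertible in $R$, of the order of the class of $\alpha$ on the $p$-local $1$-line. Then, in the splitting \eqref{splitting}, the topological Hecke eigenforms over $X$ are the pairs $(f,0)$ and $(-\epsilon g,g)$, where $f$ and $g$ are classical eigenforms over $\OO$ and $d$ divides $g$.
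\end{corollary}
\begin{proof}
Let $p$ be a prime which is not invertible in $R$. By Lemma \ref{e lemma}, modulo $\ZZ_{(p)}[[q]]$ the series $\epsilon$ is a constant, whose order in $\QQ/\ZZ_{(p)}$ is the order of the class of $\alpha$. (If $p-1$ does not divide $w$, then the class is zero, and the proof of the lemma applies with the term involving $a$ omitted.) The ring $R$ is the intersection of these rings $\ZZ_{(p)}$, so $\epsilon\in e+R[[q]]$ for a rational number $e$ of order $d$ in $\QQ/R$. Since $Re+R=\frac1dR$, for $g\in M_{k-w}(\OO)$ the form $\epsilon g$ has coefficients in $\OO$ if and only if $g/d$ does. Now argue as in part (2) of Theorem \ref{main thm}.
\end{proof}

\appendix
\section{Appendix on operators of prime index.}
\label{appendix}

Definition \ref{def eigenform} involves $\tilde T_m$ for every $P$-number $m$. For cofinite $P$, Candelori and Salch also show that the operators $\tilde T_\ell$ with $\ell\in P$ suffice. This rests on the classical fact below, which they deduce from Galois representations \cite[Proposition 2.16]{cs}. We give a routine analytic proof. It uses R. A. Rankin's theorem \cite{rankin} that a nonzero cusp form $\sum a_mq^m$ of weight $k$ satisfies
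\begin{equation}\label{rankin}
\sum_{m\leq u}|a_m|^2=Cu^k+O(u^{k-2/5})\qquad\text{for some }C>0.
\end{equation}

\begin{prop}\label{weight prop}
Let $P$ be cofinite. If a nonzero $f\in M_k(\CC)$ satisfies $T_\ell f=\lambda_\ell f$ for all $\ell\in P$, then the numbers $\lambda_\ell$ determine $k$.
\end{prop}
\begin{proof}
The space $M_k(\CC)$ has a basis of eigenvectors for all the Hecke operators, so we may assume that $f$ is the constant $1$, an Eisenstein series, or a normalized cuspidal eigenform. Let $\sigma$ be the abscissa of convergence of $\sum_{\ell\in P}|\lambda_\ell|^2\ell^{-t}$. In the first two cases $\lambda_\ell=1+\ell^{k-1}$, so $\sigma=1$ if $k=0$, and $\sigma=2k-1$ if $k\geq4$. We will show that $\sigma=k$ in the cuspidal case. Since $k$ is even, it follows that $\sigma$ determines $k$.

Write $f=\sum a_mq^m$ and $b_m=a_mm^{-k/2}$. By \eqref{rankin} and partial summation, $\sigma\leq k$ and $\sum|b_m|^2=\infty$. Taking differences in \eqref{rankin} gives $b_m=O(m^{-1/5})$, so $B_\ell=(\sum_{r\geq1}|b_{\ell^r}|^2)^{1/2}$ is finite for every prime $\ell$. The Hecke recursion reads $b_{\ell^{r+1}}=b_\ell b_{\ell^r}-\ell^{-1}b_{\ell^{r-1}}$ for $r\geq0$, with the last term omitted when $r=0$. The triangle inequality for square-summable sequences then gives
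\[ B_\ell\leq(|b_\ell|+\ell^{-1})(1+B_\ell). \]
Hence $B_\ell\leq2(|b_\ell|+\ell^{-1})$ for all large $\ell$. If $\sum_{\ell\in P}|b_\ell|^2$ were finite, then $\sum|b_m|^2=\prod_\ell(1+B_\ell^2)$ would be finite too, which it is not. So the series defining $\sigma$ diverges at $t=k$, and $\sigma=k$.
\end{proof}

\begin{corollary}
Let $P$ be cofinite, and suppose that $\elll_*(X)\otimes\OO$ is torsion-free. If a nonzero $z\in\elll_{2k}(X)\otimes\OO$ is an eigenvector of $\tilde T_\ell$ for every $\ell\in P$, then $z$ is a topological Hecke eigenform. In particular, Theorem \ref{main thm} also classifies the common eigenvectors of the operators of prime index.
\end{corollary}
\begin{proof}
Write $z=\sum f_as_a$. By \eqref{diagonal}, the nonzero $f_a$ are eigenvectors of the $T_\ell$ with the same eigenvalues. By Proposition \ref{weight prop}, they have the same weight. In that weight each $T_m$, for a $P$-number $m$, is a polynomial in the $T_\ell$, so Proposition \ref{rational prop} applies.
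\end{proof}

\begin{remark}
For cofinite $P$, the classical multiplicity one theorem \cite{al} says that the common eigenspaces of the $T_\ell$, $\ell\in P$, on $M_k(\CC)$ are one-dimensional. So our classical eigenforms are then eigenforms for all the Hecke operators. Moreover, by \eqref{diagonal} and Proposition \ref{weight prop}, each nonzero common eigenspace of the $\tilde T_\ell$ on $\elll_{2k}(X)\otimes\Qbar$ has the same dimension as a single group $\pi_t(X)\otimes\QQ\cong\tilde H_t(X;\QQ)$. The eigenspaces therefore have rank at most one whenever the reduced Betti numbers of $X$ are at most one. This includes the multiplicity one theorem \cite[Theorem 4.10]{cs}.
\end{remark}

\end{document}
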